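# Repulsion and the specific heat of a harmonically trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the energy-temperature relationship of a harmonically trapped Bose gas from the many-body Hamiltonian in the thermodynamic limit. The bounds hold for any central density, provided the thermal wavelength is large compared with the scattering length. We prove that repulsion, hard spheres included, increases the energy needed to heat the gas from zero temperature up to $(5/8)^{1/3}T_c^0\approx0.855\,T_c^0$, and that this threshold is sharp. For square-integrable, non-increasing potentials we also prove a $T^{7/2}$ lower bound on the transferred energy. Its constant is optimal and is twice the Hartree-Fock value.

## I. Introduction

The heat capacity of a quantum fluid counts its excitations, which has made calorimetry a demanding test of theory since the early work on solids and liquid helium. In trapped Bose gases, interaction effects were first seen in the release energy [1,2], and the heat capacity has also been extracted from global variables [3]. Following a proposal of Blakie *et al.* [4], Ruddell *et al.* [5] did a known amount of work on a condensate and measured its final temperature. Their data, limited to temperatures above about $0.3T_c$, agree with Hartree-Fock theory and indicate that interactions raise the specific heat.

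The theory of this effect rests on mean-field approximations for a gas that is dilute everywhere. In that setting Giorgini, Pitaevskii and Stringari found the first-order correction to the energy and a low-temperature $T^{7/2}$ law, and identified the role of the condensate boundary [6,7]. Rigorous work on trapped gases has treated the free energy and condensation in the Gross-Pitaevskii [8] and mean-field [9] limits. For the uniform dilute gas, the free energy is known near the critical temperature [10] and at temperatures comparable to the chemical potential [11,12].

Two obstacles separate these results from a statement about the specific heat. First, an approximate free energy cannot simply be differentiated. Second, as $T\to0$ at fixed density, the errors in the known expansions become much larger than the thermal energy.

In this paper we avoid both by writing the heating energy as an integral over the trap of a nonnegative quantity. The centre of the cloud can then be discarded, however dense it is. What remains is a layer near the edge, which is always dilute. This gives a proof of the conclusion of Ref. [5], together with its sharp temperature range, and a bound that rules out Hartree-Fock theory at the lowest temperatures. To our knowledge these are the first such results for the many-body problem.

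Section II defines the model, and Sec. III expresses the heating energy in local form. The two main theorems are proved in Secs. IV and V. Sections VI and VII contain a discussion and a conclusion.

## II. Model parameters

We set $\hbar=2M=k_B=1$, where $M$ is the atomic mass, and consider $N$ bosons with
$$H_N=\sum_i\left[-\nabla_i^2+V(\mathbf r_i)\right]+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad V=\tfrac14\sum_{j=1}^3\omega_j^2r_j^2 .$$
The fixed potential $v\ge0$ is radial, has finite range $R$, and is bounded below by a positive constant near the origin. It may have a hard core. Its scattering length is $a$.

The thermodynamic limit is $N\to\infty$ with fixed frequency ratios and fixed $\mathcal N=N\bar\omega^3$, where $\bar\omega=(\omega_1\omega_2\omega_3)^{1/3}$. Let $E(T)$ be the limit of $\bar\omega^3\langle H_N\rangle$ in the canonical ensemble. Where this limit does not exist, any limit point may be used. The energy transferred to a gas initially in its ground state is $W(T)=E(T)-E(0)$. For the ideal gas,
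$$E_{id}(T)=3\zeta(4)T^4\qquad\text{for } T\le T_c^0=[\mathcal N/\zeta(3)]^{1/3}.$$
We write $t=T/T_c^0$. Positive constants $c,C$ may depend on $v$, but never on $\mathcal N$.

Let $P(u,T)$ be the exact pressure of the uniform gas at chemical potential $u$. It is independent of boundary conditions and is the Legendre transform of the free energy density $f(n,T)$ [13]. It is convex and nondecreasing in $u$, and $P(u,T)\ge P(u,0)\ge0$. With $\beta=1/T$, the function
$$p(\beta,\gamma)=\beta P(\gamma/\beta,1/\beta)$$
is jointly convex, being the limit of $|\Lambda|^{-1}\ln\mathrm{Tr}\,e^{-\beta H+\gamma N}$.

We need three estimates. For $u\le0$ and small $T$,
$$(1-CT^{1/2})P_{id}\le P\le P_{id},\qquad P_{id}=(4\pi)^{-3/2}T^{5/2}g_{5/2}(e^{u/T}),\tag{1}$$
where $g_s(z)=\sum_{j\ge1} z^j/j^s$. The upper bound holds at all $T$ because $v\ge0$. For the lower bound, Theorem III.1 of Seiringer and Ueltschi [14], which allows hard cores, bounds the density deficit at fugacity $z<1$ by
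$$n_{id}-n\le CT^2z^2(1+|\ln z|^{-1/2}).$$
Integrating this over $u$ gives Eq. (1).

The ground-state result $f(n,0)=4\pi an^2[1+o(1)]$ as $n\to0$ [15] gives
$$P(u,0)=\frac{u^2}{16\pi a}[1+o(1)]\quad(u\downarrow0),\tag{2}$$
while $P(u,0)=0$ for $u\le0$.

Finally, the Hamiltonian of the uniform gas is at least $(1-\theta)H$ plus $\theta$ times the kinetic energy, for $0<\theta<1$. Bounding $(1-\theta)H-uN$ by its lowest eigenvalue gives, for all $u$,
$$P(u,T)\le(1-\theta)P\!\left(\frac{u}{1-\theta},0\right)+C\theta^{-3/2}T^{5/2}.\tag{3}$$

## III. Energy and chemical potential

The volume element of the trap is $\bar\omega^3d^3r=16\pi\sqrt V\,dV$. For $T\ge0$, the free energy multiplied by $\bar\omega^3$ converges to
$$\mathcal F(T)=\max_m\,[m\mathcal N-\Pi(m,T)],\qquad \Pi(m,T)=16\pi\int_0^\infty\!\sqrt V\,P(m-V,T)\,dV.\tag{4}$$
This exactness of the local density approximation is standard [16], and we recall the argument.

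For an upper bound, fill Dirichlet cubes of side $L$, separated by corridors of width $R$, according to a density profile $n$. Taking $\bar\omega\to0$ and then $L\to\infty$ gives $16\pi\int\sqrt V[f(n,T)+Vn]\,dV$. Its minimum at fixed $\mathcal N$ is Eq. (4), by Legendre duality.

For a lower bound, pass to the grand canonical ensemble and localize into cubes of side $L$ that overlap in layers of width $\sqrt L$ [17]. The kinetic cost is at most $C/L$ per particle, interactions between cubes can be dropped, and the entropy is subadditive. Each Dirichlet cube contributes at most $(L+R)^3P$ to $T$ times the logarithm of the partition function. The resulting Riemann sum tends to $\Pi$, with its tail controlled by $P\le P_{id}$.

The maximizer in Eq. (4) is the chemical potential $m=m(T)$. It is the unique solution of
$$\mathcal N=8\pi\int_0^\infty V^{-1/2}P(m-V,T)\,dV.\tag{5}$$
We write $\mu=m(0)$ for the exact ground-state chemical potential, and $x=\mu/T$.

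**Lemma 1.** *For $T>0$ there are functions $e(V),n(V)$ such that $(-e,n)$ is a subgradient of $p$ at $(\beta,\beta(m-V))$ for almost every $V$, and*
$$\mathcal N=16\pi\int_0^\infty\!\sqrt V\,n\,dV,\qquad E=16\pi\int_0^\infty\!\sqrt V\,(e+Vn)\,dV.$$

*Proof.* The logarithm of the partition function is convex in $\beta$, so $-E$ is a subgradient of $-\beta\mathcal F$. By Eq. (4), $(-E,\mathcal N)$ is then a subgradient of the convex function $16\pi\int\sqrt V\,p(\beta,\alpha-\beta V)\,dV$ at $\alpha=\beta m$.

For almost every $V$ the derivative $n=\partial_\gamma p$ exists, and the possible values of $e$ form an interval $[e_-,e_+]$. One-sided derivatives of convex functions pass under the integral. This gives the formula for $\mathcal N$ and places $E$ between the values obtained with $e_-$ and $e_+$. A convex combination of these gives $E$. ∎

Now take $T_1<T_2$ at the same $\mathcal N$, and let $\Delta$ denote the increment between them. Put $\gamma_i=\beta_i(m_i-V)$. Lemma 1 gives
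$$\Delta E=\frac{16\pi}{\beta_1-\beta_2}\int_0^\infty\!\sqrt V\,D(V)\,dV,\tag{6}$$
$$D=(\beta_1-\beta_2)(e_2-e_1)+(\gamma_2-\gamma_1)(n_2-n_1).$$
Indeed, $\gamma_2-\gamma_1$ is $(\beta_1-\beta_2)V$ plus a constant, and the constant drops out because both states contain the same number of atoms.

The quantity $D$ is the scalar product of the increment of the subgradient of $p$ with the increment of its argument. Hence **$D\ge0$ everywhere**, and any part of the trap can be omitted in a lower bound.

**Lemma 2.** *Let $T\to0$ and $t\to t_\infty<1$. Then $x\ge cT^{1/5}$ and*
$$m/\mu\to(1-t_\infty^3)^{2/5}.$$
*If $t_\infty>0$, then also $\mu\le CT^{6/5}$ and $\mathcal N=(8/15a)\mu^{5/2}[1+o(1)]$.*

*Proof.* Let $\mathcal N_0(m)$ be the right side of Eq. (5) at $T=0$, so that $\mathcal N_0(\mu)=\mathcal N$. Equation (2) and convexity of $P$ give
$$\mathcal N_0(m)=\frac{8m^{5/2}}{15a}[1+o(1)]\ \ (m\downarrow0),\qquad \mathcal N_0(sm)\ge s^{3/2}\mathcal N_0(m)\ \ (s\ge1).\tag{7}$$
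Since $\mathcal N=\zeta(3)T^3/t^3$, the claims about $x$, $\mu$ and $\mathcal N$ follow.

We have $m\le\mu$ because $P(u,T)\ge P(u,0)$. By Eq. (1), the region $V>m$ contributes at most $\zeta(3)T^3=\mathcal Nt^3$ to Eq. (5), so $m>0$. Applying Eq. (3) for $V<m$ gives
$$\mathcal N(1-t^3)\le\mathcal N_0\!\left(\frac m{1-\theta}\right)+C\theta^{-3/2}\mu^{1/2}T^{5/2}.$$
Equation (7) implies $\mu^{1/2}\le C(\mathcal N^{1/5}+\mathcal N^{1/3})$. As $\mathcal N\ge T^3$, the last term is at most $C\theta^{-3/2}T^{1/10}\mathcal N$.

Let $T\to0$ and then $\theta\to0$. If $t_\infty=0$, the inequality in Eq. (7) gives $m/\mu\to1$. If $t_\infty>0$, the asymptotic formula in Eq. (7) gives $\liminf m/\mu\ge(1-t_\infty^3)^{2/5}$. In that case $m/T\to0$, so Eqs. (1) and (5) also give $\mathcal N\ge\mathcal N_0(m)+\mathcal Nt^3[1-o(1)]$, which is the matching upper bound. ∎

## IV. Energy transfer to the outer cloud

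Our first result compares the heating energy with that of the ideal gas over any fixed relative temperature interval, however narrow.

**Theorem 1.** *Fix $\vartheta>1$ and $t_0<t_*=(5/8)^{1/3}$. There are $c,T_0>0$, depending only on $v,\vartheta,t_0$, such that for every $\mathcal N>0$*
$$\Delta E-\Delta E_{id}\ \ge\ c\,\min\{\mu T_2^3,\ \mu^{1/2}T_2^{7/2}\}\tag{8}$$
*whenever $0\le\vartheta T_1\le T_2\le\min\{T_0,\,t_0T_c^0\}$.*

*The threshold is sharp. If $t_*\le t_1<t_2<1$ are fixed and $T_i=t_iT_c^0$, then $\Delta E<\Delta E_{id}$ for all sufficiently small $T_c^0$.*

We work along sequences with $T=T_2\to0$ on which $T_1/T_2$ has a limit in $(0,1)$, $t$ has a limit $t_\infty<1$, and $x$ has a limit in $[0,\infty]$. We put
$$\Sigma=T^4\min\{x,\sqrt x\},\qquad\delta=m_2-m_1 .$$
We also define
$$w(u,T)=\int\frac{d^3k}{(2\pi)^3}\frac{\epsilon_u}{e^{\epsilon_u/T}-1},\qquad \epsilon_u(k)=\begin{cases}k^2-u,&u\le0,\\ \sqrt{k^4+2uk^2},&u>0,\end{cases}$$
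$$W_{out}(T)=16\pi\int_0^\infty\!\sqrt{\mu+s}\;w(-s,T)\,ds .$$
For $u\le0$ we have $w=e_{id}-un_{id}$. Setting $\mu=0$ in $W_{out}$ gives $E_{id}$.

**Step 1: the outer cloud is nearly ideal.** For one equilibrium state and $V_*\ge m>0$, let
$$J=16\pi\int_{V_*}^\infty\!\sqrt V\,[e+(V-V_*)n]\,dV,\qquad N_{out}=16\pi\int_{V_*}^\infty\!\sqrt V\,n\,dV.$$
We claim that both equal their ideal-gas values at the same $m,T$, up to a factor $1+O(T^{1/4})$.

By Eq. (1), $p=p_{id}[1+O(T^{1/2})]$ for $\gamma\le0$, and $p_{id}\propto\beta^{-3/2}$ at fixed $\gamma$. Convexity places $-e$ between the left and right difference quotients of $p$ with step $\beta T^{1/4}$. Hence $e=e_{id}[1+O(T^{1/4})]$.

In the terms containing $n=-\partial_VP(m-V,T)$ we integrate by parts. Only $P$ remains, with nonnegative weights, so Eq. (1) applies directly. This proves the claim.

**Step 2: the outer contribution.** Suppose that $t_\infty=0$ and $\delta=o(\min\{\mu,T\})$. Take $V_*=\max\{m_1,m_2\}$. Then
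$$\gamma_2-\gamma_1=(\beta_1-\beta_2)(V-V_*)+\sigma,$$
where $\sigma$ is a constant with $|\sigma|\le\beta_1|\delta|$. The region $V>V_*$ therefore contributes
$$\Delta J+\frac{\sigma\,\Delta N_{out}}{\beta_1-\beta_2}$$
to Eq. (6). Since $N_{out}\le CT^3(1+\sqrt x)$, the second term is $o(\Sigma)$.

Next, $J\le CT^4(1+\sqrt x)$, and $T^{1/4}=o(x)$ by Lemma 2. Step 1 then gives
$$J_i=16\pi\int_0^\infty\!\sqrt{V_*+s}\;[e_{id}+s\,n_{id}]_{u=-s-d_i,\,T=T_i}\,ds+o(\Sigma),$$
where $d_i=V_*-m_i\le|\delta|$.

Setting $d_i=0$ costs at most $C|\delta|T^3(1+\sqrt x)=o(\Sigma)$. Replacing $V_*$ by $\mu$ also costs $o(\Sigma)$, because Lemma 2 gives
$$|\sqrt{V_*+s}-\sqrt{\mu+s}|\le o(1)\min\{\sqrt\mu,\mu/\sqrt s\}.$$
The outer contribution to Eq. (6) is thus
$$\Delta W_{out}+o(\Sigma).\tag{9}$$

**Step 3: the shift of the chemical potential.** If $t_\infty=0$, Lemma 2 gives $\delta=o(\mu)$. When $x$ is bounded, this is the hypothesis of Step 2. When $x\to\infty$, we show that $|\delta|\ge\kappa T$ with fixed $\kappa>0$ forces $\Delta E/\Sigma\to\infty$.

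Let $i$ label the state with the smaller chemical potential, and $j$ the other. Consider
$$m_i+\kappa T/4\le V\le m_i+\kappa T/2 .$$
There the local chemical potentials $u=m-V$ satisfy $u_i\le-\kappa T/4$ and $|\delta|/2\le u_j\le|\delta|$. Step 1 gives $e_i\le CT^{5/2}$, and convexity gives $n_i\le P(0,T_i)/|u_i|\le C_\kappa T^{3/2}$. Writing $z=(\beta,\gamma)$, the subgradient inequality at $z_j$ yields
$$D\ge p(z_j)-p(z_i)-(-e_i,n_i)\cdot(z_j-z_i)\ge\beta_jP(|\delta|/2,0)-C_\kappa T^{1/2}|\delta| .$$
By convexity and Eq. (2),
$$P(|\delta|/2,0)\ge\frac{|\delta|}{\kappa T}P(\kappa T/2,0)\ge c\kappa T|\delta| .$$
Thus $D\ge c_\kappa T$ on this interval for small $T$. Equation (6) gives $\Delta E\ge c_\kappa\mu^{1/2}T^3$, whose ratio to $\Sigma=\mu^{1/2}T^{7/2}$ diverges.

Since $W_{out}\le C\Sigma$ when $x\to\infty$, Steps 2 and 3 show that $t_\infty=0$ always implies
$$\Delta E\ge\Delta W_{out}-o(\Sigma).\tag{10}$$
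Moreover,
$$\Delta W_{out}-\Delta E_{id}=16\pi\int_0^\infty(\sqrt{\mu+s}-\sqrt s)\,[w(-s,T_2)-w(-s,T_1)]\,ds\ge c\,\Sigma .\tag{11}$$
To see the last inequality, note that both factors are positive. For $s\le T$, the first is at least $c\sqrt T\min\{x,\sqrt x\}$ and the second is at least $cT^{5/2}$.

**Step 4: temperatures comparable to $T_c^0$.** If $t_\infty>0$, Lemma 2 gives $x\to0$ and $T^{5/2}=o(\mu^2)$. By Eqs. (1)–(3), the convex functions
$$(b,y)\mapsto\frac{aT}{\mu^2}\,p\!\left(\frac bT,\frac{y\mu}T\right)$$
converge to $\max\{y,0\}^2/(16\pi b)$ for $b>0$. The limit is continuously differentiable, so subgradients converge uniformly on compact sets [18]. For $0\le u=m-V\le m$ this means
$$n=\frac u{8\pi a}+o(\mu),\qquad e=\frac{u^2}{16\pi a}+o(\mu^2).$$
The region $V<m$ therefore contributes to $E$ the amount
$$\frac{8m^{7/2}}{21a}+o(\mathcal N\mu)=\frac57\,m\,\mathcal N(1-t^3)+o(\mathcal N\mu).$$

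The region $V>m$ contributes $J+mN_{out}$ with $V_*=m$. Step 1 and the identity $8\pi\int_0^\infty s^{-1/2}w(-s,T)\,ds=2\zeta(3)T^3$ give
$$J=E_{id}+2\zeta(3)mT^3+o(\mu T^3),\qquad N_{out}=\zeta(3)T^3[1+o(1)].$$
Adding the two regions and using Lemma 2, we obtain
$$E=E_{id}+\mathcal N\mu\,[h(t)+o(1)],\qquad h(t)=\tfrac17(1-t^3)^{2/5}(5+16t^3).\tag{12}$$
This is the mean-field formula of Refs. [6,7], now derived from $H_N$. Its derivative
$$h'(t)=6t^2\left(1-\tfrac85t^3\right)(1-t^3)^{-3/5}$$
is positive for $0<t<t_*$ and negative for $t_*<t<1$. This proves the sharpness statement.

**Completion of the proof.** First let $\vartheta\le T_2/T_1\le\vartheta^2$. If no constants $c,T_0$ existed, there would be a sequence as above, with $t_\infty\le t_0$, on which $\limsup(\Delta E-\Delta E_{id})/\Sigma\le0$. For $t_\infty=0$ this contradicts Eqs. (10) and (11). For $t_\infty>0$ it contradicts Eq. (12), since $\mathcal N\mu\ge\Sigma$ and $h$ is strictly increasing below $t_*$.

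A longer interval with $T_1>0$ can be divided into intervals of this kind. Each gives a positive excess, and the highest gives Eq. (8). For $T_1=0$, use $E(0)\le E(T_1)$ and let $T_1\downarrow0$. ∎

## V. Energy transfer to the condensate edge

For $T\ll\mu$, a thin layer just inside the condensate absorbs more energy than the outer cloud. In this section we assume in addition that $v$ is square integrable and non-increasing. Define
$$W_B(T)=16\pi\int_{-\infty}^\mu\!\sqrt{\mu-u}\;w(u,T)\,du .$$

**Theorem 2.** *Let $T\to0$ with $\mu/T\ge x_0>0$, and $\mathcal N$ otherwise arbitrary. Then*
$$W(T)\ge[1-o(1)]\,W_B(T),\tag{13}$$
*and likewise $\Delta E\ge[1-o(1)]\Delta W_B$ for any fixed ratio $T_1/T_2\in(0,1)$. If $\mu/T$ stays bounded, Eq. (13) is an asymptotic equality.*

*Whenever $T\to0$ and $\mu/T\to\infty$, and in particular at every fixed $\mathcal N$,*
$$\liminf\frac{W(T)}{\mu^{1/2}T^{7/2}}\ \ge\ A=\frac{20\,\zeta(7/2)}{\sqrt\pi}\approx12.7 .\tag{14}$$
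*No larger constant is valid for all such limits.*

The input is the free energy of the uniform dilute gas. Let
$$P_B(u,T)=-T\int\frac{d^3k}{(2\pi)^3}\ln(1-e^{-\epsilon_u/T}),$$
so that $w=-\partial_\beta(\beta P_B)$. The main theorems of Refs. [11,12] state that, as $na^3\to0$ with $0\le T\le Cna$,
$$f(n,T)=4\pi an^2\left(1+\frac{128}{15\sqrt\pi}\sqrt{na^3}\right)-P_B(8\pi an,T)+o\big((na)^{5/2}\big).\tag{15}$$

Let $u/T$ lie in a compact subset of $(0,\infty)$. For $na$ of order $T$, the concave function $un-f$ equals $un-4\pi an^2+O(T^{5/2})$, both at temperature $T$ and at zero temperature. Both maximizers therefore satisfy $8\pi an=u+O(T^{5/4})$. Using each as a trial density for the other gives, uniformly,
$$P(u,T)-P(u,0)=P_B(u,T)+o(T^{5/2}).\tag{16}$$

**Lower bound.** Equation (7) gives $\mathcal N\ge cT^{5/2}$, so $t\to0$. Also $W_B$ and $\Delta W_B$ are both comparable to $\Sigma$. By Step 3 we may assume $\delta=o(T)$.

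Fix $\kappa,K>0$ and consider $u=m_1-V$ with $\kappa T\le u\le\min\{KT,m_1\}$. Let $z(s)=(1-s)z_1+sz_2$. For $0<\tau<1/2$, convexity gives
$$\tau D\ge p(z(1))-p(z(1-\tau))-p(z(\tau))+p(z(0)).$$
Split $p$ into $\beta P(\gamma/\beta,0)$ and a remainder. The first part is itself jointly convex, so its contribution to the right side is nonnegative and can be dropped.

By Eq. (16), the remainder is $\beta P_B+o(T^{3/2})$. Along the segment, $\gamma/\beta=u+o(T)$. Letting $T\to0$ and then $\tau\to0$, we find
$$\frac{D}{\beta_1-\beta_2}\ge w(u,T_2)-w(u,T_1)-o(T^{5/2}).$$

We integrate this bound, add the outer contribution (9), and discard the rest of the trap. The integral $\int_0^\infty w\,du$ is finite, as computed below. Letting $\kappa\to0$ and $K\to\infty$ therefore gives $\Delta E\ge\Delta W_B-o(\Sigma)$.

Finally, $W(T)\ge E(T)-E(qT)$ and $W_B(qT)\le Cq^{7/2}W_B(T)$. Letting $q\to0$ proves Eq. (13).

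**Equality for bounded $\mu/T$.** We need one further estimate, for $0\le u\le T$. Take $\rho=T/a$ and $\ell=a(\rho a^3)^{-1/2-1/1000}$.

Theorem 1.2 of Ref. [11] bounds the free energy $F_\ell(j)$ of $j\le C\rho\ell^3$ particles in a Neumann cube of side $\ell$ from below by the finite-volume form of Eq. (15), with error $o(\ell^3T^{5/2})$. Dropping the positive second-order term and replacing the Bogoliubov energies by free ones, we get
$$F_\ell(j)\ge4\pi aj^2/\ell^3-C\ell^3T^{5/2}\qquad\text{for }j\le j_*=\lceil\rho\ell^3\rceil .$$
In particular $F_\ell(j_*)-uj_*\ge T$ for small $T$. Since $v\ge0$, $F_\ell$ is superadditive in $j$. The grand partition function of the cube therefore satisfies
$$\Xi_\ell\le2j_*\exp\!\left[\beta\ell^3\left(\frac{u^2}{16\pi a}+CT^{5/2}\right)\right].$$
Neumann decoupling gives $P\le T\ell^{-3}\ln\Xi_\ell$, and $T\ell^{-3}\ln(2j_*)=o(T^{5/2})$. Equation (15) at zero temperature gives $P(u,0)\ge u^2/(16\pi a)-Cu^{5/2}$. Hence
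$$0\le P(u,T)-P(u,0)\le CT^{5/2}\qquad(0\le u\le T).$$

Together with Eqs. (1) and (16), this shows that for $0<m\le CT$,
$$\Pi(m,T)-\Pi(m,0)=\Pi_B(m,T)+o(T^4),$$
where $\Pi_B$ is defined by Eq. (4) with $P_B$ in place of $P$. Using $m=m(T)$ and $\mu$ as trial values in Eq. (4) gives
$$\Pi(m,T)-\Pi(m,0)\le\mathcal F(0)-\mathcal F(T)\le\Pi(\mu,T)-\Pi(\mu,0).$$
Since $m/\mu\to1$, we conclude that
$$\beta[\mathcal F(0)-\mathcal F(T)]=\beta\Pi_B(\mu,T)+o(T^3).$$
The same holds at every fixed multiple of $T$. The left side is convex in $\beta$ with subgradient $-W$, and the leading term on the right is smooth with derivative $-W_B$. Convergence of subgradients gives $W=W_B+o(T^4)$.

**The constant.** For $k^2<\epsilon$, the condition $\epsilon_u(k)<\epsilon$ reads
$$-(\epsilon-k^2)<u<\frac{\epsilon^2-k^4}{2k^2}.$$
Integrating over $u$ and $d^3k/(2\pi)^3$, the number of modes below $\epsilon$ is
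$$\underbrace{\frac{\epsilon^{5/2}}{15\pi^2}}_{u<0}+\underbrace{\frac{\epsilon^{5/2}}{5\pi^2}}_{u>0}=\frac{4\,\epsilon^{5/2}}{15\pi^2}.\tag{17}$$
Therefore
$$16\pi\int_{-\infty}^\infty w\,du=16\pi\cdot\frac4{15\pi^2}\cdot\frac52\,\Gamma(\tfrac72)\,\zeta(\tfrac72)\,T^{7/2}=A\,T^{7/2}.$$
By dominated convergence, $W_B/(\mu^{1/2}T^{7/2})\to A$ as $x\to\infty$, which proves Eq. (14). Equality holds in Eq. (13) at each fixed $x$, so $A$ is attained when $x\to\infty$ sufficiently slowly. ∎

## VI. Discussion

Theorem 1 makes precise the explanation offered in Ref. [5], that the condensate pushes thermal atoms into a larger volume. The gain appears as the factor $\sqrt{\mu+s}-\sqrt s$ in Eq. (11), and it requires no assumption on the state of the centre. The theorem also limits the effect. Between $0.855\,T_c^0$ and $T_c^0$, weak repulsion *lowers* the specific heat.

In physical units, Eq. (14) bounds the transferred energy from below by $A\mu^{1/2}(k_BT)^{7/2}/(\hbar\bar\omega)^3$. This exceeds the ideal-gas value by the divergent factor $3.9\sqrt{\mu/k_BT}$. The coefficient agrees with the Popov prediction of Ref. [6], $A/\zeta(3)\approx10.6$. What is new is that it is a rigorous lower bound at every density, with interactions entering only through the exact $\mu$. For hard spheres and the other potentials of Sec. II, Eqs. (10) and (17) give the same bound with $A/4$.

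Semiclassical Hartree-Fock theory at low temperature has the dispersion $k^2+|u|$. Its inner and outer mode counts are equal, so Eq. (17) gives it the coefficient $A/2$. As $T\to0$, it therefore underestimates the transferred energy by at least a factor of two. This does not conflict with the data of Ref. [5]. For $N=2.2\times10^4$ rubidium atoms and $\bar\omega/2\pi=220$ Hz, the Thomas-Fermi estimate is $\mu\approx0.43\,k_BT_c^0$, so the thermometry there stops near $k_BT\approx0.7\mu$.

The results have three limitations:

- They concern the thermodynamic limit, and we have not computed $T_0$. They do not certify a particular finite sample.
- They control energy differences over fixed relative intervals, as a calorimeter does, rather than the pointwise derivative.
- At fixed density, Eq. (14) is only a lower bound. We expect equality, because bulk phonons should contribute at order $T^4$, but we have not proved it.

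## VII. Conclusion

We have proved from the many-body Hamiltonian that repulsion increases the heating energy of a harmonically trapped Bose gas. The statement is uniform in the density, holds whenever the thermal wavelength is sufficiently large, and extends from zero temperature to the sharp threshold $(5/8)^{1/3}T_c^0$. At the lowest temperatures, the edge of the cloud alone forces a $T^{7/2}$ lower bound, with twice the Hartree-Fock coefficient for square-integrable, non-increasing potentials. Calorimetry well below $\mu/k_B$ could test this factor. On the theoretical side, explicit finite-size errors and a matching upper bound at fixed density remain open.
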